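\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{parskip}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Exa}[Theorem]{Example}
\newtheorem{Rem}[Theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fus}{\mathrm{Fus}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\sic}{\mathrm{sc}}
\newcommand{\Gam}{\mathbf{\Gamma}}
\newcommand{\Cat}{\mathscr{C}}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}

\title{Torsion in the fusion rings of compact connected groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent We classify the cofinite fusion modules over the representation ring of a compact connected Lie group $G$. The connected ones are the modules of projective representations, and they are indexed by the dual of the torsion subgroup of $\pi_1(G)$. Up to signs, this remains true if the module is allowed negative structure constants. Hence every discrete quantum group or rigid tensor C$^*$-category with the fusion rules of a simply connected compact Lie group is strongly torsion-free. We deduce that torsion-freeness and strong torsion-freeness coincide for the duals of all compact groups, and for all extensions of discrete groups by duals of $q$-deformed compact connected Lie groups. We also reduce a question of Serre on positive characters to a question about sums of squares of linear forms.\end{abstract}

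\section*{Introduction}

The Baum-Connes conjecture for a discrete quantum group takes its simplest form when the quantum group is torsion-free in the sense of R. Meyer \cite{Mey08}. This means that its compact dual acts on finite-dimensional C$^*$-algebras only through adjoint actions. Y. Arano and K. De Commer \cite{ADC19} found a combinatorial counterpart. They call a fusion ring torsion-free if its only connected cofinite fusion module is the standard one, and a discrete quantum group \emph{strongly} torsion-free if its fusion ring is torsion-free. The strong notion implies the weak one, and fusion modules have since been used to compute torsion in further examples \cite{FM20,Mar21}. Whether the two notions differ for discrete quantum groups was left open in \cite{ADC19}.

The basic test case is the representation ring $R(G)$ of a compact connected Lie group. For $G$ simply connected, the duals of $G$ and of its $q$-deformations are known to be torsion-free \cite{Mey08,Voi11,Gof12}. These results concern actions, and give no information on fusion modules which do not come from an action. Strong torsion-freeness was proved in \cite{ADC19} for $SU(2)$, using the list of graphs of norm $2$. There is no such list in higher rank, and as far as we know no simple group of rank at least two has been treated. Exotic modules are a real possibility: at a root of unity, $SU(3)$ already has a fusion module which comes from no module category \cite{DFZ90,Oc02}.

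Our main result, Theorem \ref{TheoMain}, settles the problem for all compact connected Lie groups. \emph{Every connected cofinite fusion module over $R(G)$ is spanned by the irreducible projective representations of $G$ with a fixed multiplier. In particular, $R(G)$ is torsion-free if and only if $\pi_1(G)$ is torsion-free.} The proof does not use positivity of the structure constants, and shows that positivity can always be arranged by changing signs in the basis.

Since the theorem only involves fusion rules, it applies to all quantum groups and tensor categories of Lie type, independently of their classification (see \cite{NY16} for that problem). It also answers the question of \cite{ADC19} for two large classes: the two notions of torsion-freeness agree for the duals of arbitrary compact groups, and for extensions of arbitrary discrete groups by duals of $q$-deformed compact connected Lie groups.

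The problem is close to a question of J.-P. Serre \cite{Ser23}, who asks whether a non-negative virtual character $f$ of mean one on a simply connected compact Lie group must be $\chi\ov{\chi}$ with $\chi$ irreducible, and who proves this for $SU(2)$. We show, in all Lie types, that $f$ has this form precisely when the associated integral quadratic form on $R(G)$ is a sum of squares of integral linear forms. We do not settle Serre's question without this hypothesis, nor the question of \cite{ADC19} for general discrete quantum groups.

The proof of the main theorem compares two counts. A non-zero multiple of the Weyl denominator has at least as many terms as the Weyl group has elements, and we determine when equality holds. On the other hand, averaging over large sets of weights shows that a cofinite module produces many such multiples, with at most this many terms on average. So almost all of them are extremal, and from these one recovers the module. The idea of examining Weyl numerators along the faces of their Newton polytopes is also found in the work of C. S. Rajan \cite{Raj04}. In rank one, matrices with entries of either sign were classified by J. McKee and C. Smyth \cite{MS07}.

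The paper has three parts. The \emph{first section} contains the classification and the criterion for positive characters. The \emph{second section} treats discrete quantum groups of Lie type and duals of general compact groups. The \emph{third section} deals with tensor C$^*$-categories and their graded extensions. Numbered references to \cite{ADC19} are to the arXiv version.

\section{Cofinite modules over representation rings}

Let $A=\Z_I$ be a fusion ring with basis $I$ and involution $a\mapsto\ov{a}$, as in \cite[Definition 1.1]{ADC19}. We write products by juxtaposition, and $\tau(a)$ for the coefficient of the unit in $a$. For a set $J$, we give the free abelian group $\Z_J$ the scalar product $(-,-)$ for which $J$ is orthonormal. We write $x\leq y$ if $y-x$ has non-negative coordinates.

\begin{Def} A \emph{cofinite signed module} over $A$ is a left $A$-module structure on some $\Z_J$ such that, for all $x,y\in\Z_J$,
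\begin{itemize}
\item $(ax,y)=(x,\ov{a}y)$ for all $a\in A$,
\item $(\alpha x,y)=0$ for all but finitely many $\alpha\in I$.
\end{itemize}
It is a \emph{cofinite fusion module} if also $(\alpha b,c)\geq0$ for all $\alpha\in I$ and $b,c\in J$. It is \emph{connected} if $J$ is not a disjoint union of two non-empty sets spanning submodules.
\end{Def}

Such a module has a unique $A$-valued form with $\tau(a\langle x,y\rangle)=(ax,y)$ for all $a\in A$. It satisfies $\langle ax,y\rangle=a\langle x,y\rangle$ and $\ov{\langle x,y\rangle}=\langle y,x\rangle$. Isomorphisms of fusion modules are required to preserve the bases. The ring $A$ is \emph{torsion-free} if each non-zero connected cofinite fusion module is isomorphic to the \emph{standard} module $A$.

\begin{Rem}\label{RemStand} A connected cofinite fusion module is standard as soon as $\langle v,v\rangle=1$ for some $v\in J$. Indeed, the $\alpha v$ with $\alpha\in I$ are then orthonormal with non-negative coordinates. So they are distinct elements of $J$, and they exhaust $J$ by connectedness.
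\end{Rem}

Fix now a non-trivial compact connected Lie group $G$, with weight lattice $X$, simple roots $\alpha_i$, simple reflections $s_i$ and Weyl group $W$. Let $X_{\ad}\subseteq X$ be the root lattice, and $X_{\sic}\subseteq X\otimes\Q$ the lattice spanned by the fundamental weights $\omega_i$. Put $\rho=\sum_i\omega_i$. We write $\mu^*=-w_0\mu$, with $w_0$ the longest element of $W$, and $\omega_i^*=\omega_{i^*}$. The lattice
\[\wt X=X+X_{\sic}=X_{\sic}\oplus Z,\qquad Z=\wt X^W,\]
is the weight lattice of a finite cover $\wt G$ of $G$, the product of a simply connected group $G_{\sic}$ and a torus. The finite group
\[\Pi=\wt X/(X+Z)\]
is dual to $\pi_1([G,G])$, which is the torsion subgroup of $\pi_1(G)$.

For $p\in\Z[\wt X]$, let $[p]_\gamma$ be the coefficient of $e^\gamma$, and put $|p|^2=p\ov{p}$ and $\|p\|_T^2=\sum_\gamma[p]_\gamma^2$. For any $\lambda\in\wt X$, write
\[a_\lambda=\sum_{w\in W}\sgn(w)e^{w\lambda},\qquad m_\lambda=\sum_{w\in W}e^{w\lambda},\qquad\chi_\lambda=\frac{a_{\lambda+\rho}}{a_\rho},\]
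and let $D=e^{-\rho}a_\rho=\prod_{\alpha>0}(1-e^{-\alpha})\in\Z[X]$. The representation rings of $G$ and $\wt G$ are
\[R=\Z[X]^W,\qquad\wt R=\Z[\wt X]^W.\]
Their bases consist of the $\chi_\lambda$ with $\lambda$ dominant, and $\tau(r)=|W|^{-1}[\,|D|^2r\,]_0$. Moreover, $\wt R$ is a polynomial ring over $\Z[Z]$ in the $\chi_{\omega_i}$. See \cite[Chapter VI]{BtD85} for these facts. Antisymmetrizing $e^{\lambda+\rho}r$ and $e^{\lambda+\rho}D$ gives
\begin{equation}\label{EqShift} r\chi_\lambda=\sum_\gamma[r]_\gamma\,\chi_{\lambda+\gamma}\quad(r\in R),\qquad m_\lambda=\sum_\gamma[D]_\gamma\,\chi_{\lambda+\gamma}.\end{equation}

\begin{Exa} For a coset $\xi\in\wt X/X$, let $R_\xi\subseteq\wt R$ be the span of the $\chi_\mu$ with $\mu\in\xi$ dominant. This is a connected cofinite fusion module over $R$, with $\langle x,y\rangle=x\ov{y}$. Its basis consists of the irreducible projective representations of $G$ with a fixed multiplier. For $z\in Z$, multiplication by $e^z$ identifies $R_\xi$ with $R_{\xi+z}$.
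\end{Exa}

The next lemma will show that there are no other identifications.

\begin{Lem}\label{LemUnit} Let $\Xi\subseteq\wt X$ be a coset of $X_{\ad}$, and let $u$ be an element of the fraction field of $\wt R$ with $u\ov{u}=1$. Assume that $u\chi_\mu\ov{\chi}_{\mu'}\in\wt R$ for all dominant $\mu,\mu'\in\Xi$. Then $u=\pm e^z$ for some $z\in Z$.
\end{Lem}

\begin{proof} For a dominant $\mu=z+\sum_ik_i\omega_i$ in $\Xi$, the monomial $t_\mu=e^z\prod_i\chi_{\omega_i}^{k_i}$ is a sum of irreducible characters with highest weight in $\Xi$. So $ut_\mu\ov{t}_{\mu'}\in\wt R$, and the product of this element with its conjugate is a monomial. By unique factorization, $u=\pm e^z\prod_i\chi_{\omega_i}^{l_i}$ for some $z\in Z$ and $l_i\in\Z$. From $u\ov{u}=1$ we get $l_{i^*}=-l_i$, so $l_i=0$ if $i=i^*$.

Let $i\neq i^*$. Modulo $X_{\ad}$ we have $\omega_i\equiv-\omega_{i^*}$, and these weights have finite order. So each of them is congruent to a non-negative multiple of the other. We can therefore choose $\mu$ not involving $\omega_i$, and $\mu'$ not involving $\omega_{i^*}$. Then $\chi_{\omega_i}$ does not divide $t_\mu\ov{t}_{\mu'}$, so $l_i\geq0$. Likewise $l_{i^*}\geq0$, and hence $l_i=0$.
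\end{proof}

We now characterize irreducible characters by an extremal property.

\begin{Lem}\label{LemPoly} If $0\neq p\in\Z[X]$, then $\|Dp\|_T^2\geq|W|$. If equality holds, then $p=\pm e^\eta\chi_\mu$ with $\eta\in\wt X$ and $\mu\in X_{\sic}$ dominant.
\end{Lem}

\begin{proof} The Newton polytope of $q=Dp$ is the Minkowski sum of those of $D$ and $p$. The polytope of $D$ is a translate of the convex hull of $W\rho$, whose normal fan is the fan of Weyl chambers. The normal fan for $q$ refines this fan. So the polytope of $q$ has at least $|W|$ vertices, which gives the inequality.

Assume equality. Then the two fans coincide, and $q=\sum_wc_we^{\nu_w}$, where $c_w=\pm1$ and $\nu_w$ is the vertex belonging to the chamber of $w$. For $w\in W$ and a set $S$ of simple reflections, the $\nu_v$ with $v\in w\langle S\rangle$ are the vertices of a face parallel to the span of the $w\alpha_i$ with $s_i\in S$. The part of $q$ on this face is the product of the corresponding parts of $D$ and $p$. It is thus divisible by $1-e^\alpha$ for each root $\alpha$ parallel to the face. Consequently,
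\begin{quote}
$(*)$ on a face parallel to the root $\alpha$, the coefficients of $q$ along any coset of $\Z\alpha$ add up to zero.
\end{quote}
Applied to edges, this gives $c_{ws_i}=-c_w$ and
\[\nu_w-\nu_{ws_i}=n_i(w)\,w\alpha_i\]
for positive integers $n_i(w)=n_i(ws_i)$.

We claim that $n_i(ws_j)=n_i(w)$ also for $j\neq i$. Consider the polygon belonging to $w\langle s_i,s_j\rangle$, and its edge $E$ from $\nu_w$ to $\nu_{ws_j}$. Choose a linear height function $h$ whose maximum on the polygon is attained exactly on $E$, so that $h(w\alpha_j)=0$ and $h(w\alpha_i)\neq0$. The vertices outside $E$ form two chains of strictly decreasing height, starting at $\nu_{ws_i}$ and at $\nu_{ws_js_i}$. By $(*)$, each vertex has the same height as some other vertex. So the two starting points have the same height. As $ws_j\alpha_i\equiv w\alpha_i$ modulo $w\alpha_j$, this says that $n_i(w)h(w\alpha_i)=n_i(ws_j)h(w\alpha_i)$, and the claim follows.

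Thus $n_i(w)=n_i$ does not depend on $w$. With $\nu=\sum_in_i\omega_i$, we have $w\nu-ws_i\nu=n_iw\alpha_i$, so $\nu_w-w\nu$ is constant. Hence $q$ is $a_\nu$ times a signed monomial, and we can take $\mu=\nu-\rho$.
\end{proof}

\begin{Def} A \emph{realization} of $f\in R$ is a $\Z$-linear map $\iota:R\to\Z_J$, for some set $J$, such that $(\iota r,\iota s)=\tau(r\ov{s}f)$ for all $r,s\in R$.
\end{Def}

If $f\neq0$, then $\iota$ is injective, since $\iota r=0$ forces $rf=0$. For a basis element $b$ of a cofinite signed module, $r\mapsto rb$ is a realization of $f=\langle b,b\rangle$, and $\tau(f)=1$.

Fix a closed ball $\Omega$ in the interior of the dominant chamber of $X\otimes\R$, and put $F_n=X\cap n\Omega$. For each $\gamma\in X$, the sets $F_n$ and $F_n+\gamma$ differ in $o(|F_n|)$ elements. We call a sequence of sets \emph{negligible} if their sizes are $o(|F_n|)$.

Let $f\in R$ and $\gamma\in X$. If $\lambda$ stays within a bounded distance of $F_n$ and $w\neq1$, then $\lambda-w\lambda$ tends to infinity with $n$. So when $\tau$ is expanded as a double sum over $W$, only the diagonal terms survive. For such $\lambda$ and large $n$, we obtain
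\begin{equation}\label{EqDeep}\tau(\chi_\lambda\ov{\chi}_{\lambda+\gamma}f)=[f]_\gamma,\qquad\tau(m_\lambda\ov{m}_{\lambda+\gamma}f)=[\,|D|^2f\,]_\gamma.\end{equation}

Given a realization $\iota$ of $f$ and $c\in J$, define
\[p^n_c=\sum_{\lambda\in F_n}(\iota\chi_\lambda,c)e^{-\lambda},\qquad q^n_c=\sum_{\lambda\in F_n}(\iota m_\lambda,c)e^{-\lambda},\qquad C_n=\{c\in J\mid p^n_c\neq0\}.\]
By \eqref{EqDeep}, we have for large $n$ that
\begin{equation}\label{EqSums}\sum_c\|p^n_c\|_T^2=[f]_0|F_n|,\qquad\sum_c\|q^n_c\|_T^2=\tau(f)|W||F_n|.\end{equation}

\begin{Lem}\label{LemLocal} Fix $r\in R$. For all $c$ outside a negligible set,
\[Dp^n_c=q^n_c\qquad\textrm{and}\qquad rp^n_c=\sum_{\lambda\in F_n}(\iota(r\chi_\lambda),c)e^{-\lambda}.\]
\end{Lem}

\begin{proof} Let $B_n$ be the set of $\lambda\in X$ such that exactly one of $\lambda$ and $\lambda-\gamma$ lies in $F_n$, for some exponent $\gamma$ of $D$ or $r$. Then $B_n$ is negligible. By \eqref{EqShift}, both identities hold for every $c$ such that $(\iota\chi_\lambda,c)=0$ for all $\lambda\in B_n$. By \eqref{EqDeep}, each of these $\iota\chi_\lambda$ has at most $[f]_0$ non-zero coordinates. So there are at most $[f]_0|B_n|$ other elements $c$.
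\end{proof}

The following proposition is the key step.

\begin{Prop}\label{PropCount} Let $\iota$ be a realization of $f\in R$, with $\tau(f)=1$. There are subsets $J_n\subseteq C_n$ with the following properties.
\begin{enumerate}
\item Both $|J_n|/|F_n|$ and $|C_n|/|F_n|$ tend to $1$.
\item For $c\in J_n$, we have $q^n_c=Dp^n_c$, and $p^n_c=\pm e^\eta\chi_\mu$ for some $\eta\in\wt X$ and some dominant $\mu\in X_{\sic}$.
\item We have $\sum_{c\notin J_n}\|q^n_c\|_T^2=o(|F_n|)$, and $\sum_{c\in E_n}\|q^n_c\|_T^2=o(|F_n|)$ for any negligible $E_n\subseteq J$.
\end{enumerate}
\end{Prop}

\begin{proof} The vectors $\iota\chi_\lambda$ with $\lambda\in F_n$ are linearly independent and supported on $C_n$. So $|C_n|\geq|F_n|$. Let $C_n'$ consist of the $c\in C_n$ with $q^n_c=Dp^n_c$. By Lemma \ref{LemLocal}, $|C_n\setminus C_n'|$ is $o(|F_n|)$, so $|C_n'|\geq|F_n|-o(|F_n|)$.

By Lemma \ref{LemPoly}, we have $\|q^n_c\|_T^2\geq|W|$ for $c\in C_n'$. Let $J_n$ be the set of $c\in C'_n$ where equality holds. Then \eqref{EqSums} gives
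\[|W||C_n'|+|C_n'\setminus J_n|\leq|W||F_n|.\]
Hence $|C_n'|\leq|F_n|$ and $C_n'\setminus J_n$ is negligible, which proves the first point. The second is the equality case of Lemma \ref{LemPoly}. For the third, \eqref{EqSums} shows that the first sum equals $|W|(|F_n|-|J_n|)$. The second sum exceeds it by at most $|W||E_n|$.
\end{proof}

For the realization $r\mapsto rb$ attached to a basis element $b$ of a module, we write $p^n_{b,c}$, $q^n_{b,c}$, $C_n(b)$ and $J_n(b)$.

\begin{Lem}\label{LemRank} A non-zero connected cofinite signed $R$-module $\Z_J$ admits an injective $R$-linear map into the fraction field $K$ of $R$.
\end{Lem}

\begin{proof} If $rx=0$, then $r\langle x,x\rangle=0$. As $R$ is a domain and $\tau(\langle x,x\rangle)=(x,x)$, we get $r=0$ or $x=0$. So $\Z_J$ embeds in $K\otimes_R\Z_J$. By connectedness, it suffices to show that $b,b'\in J$ are linearly dependent over $R$ whenever $\langle b,b'\rangle\neq0$.

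Assume that they are independent. Then the $\chi_\lambda b$ and $\chi_\lambda b'$ with $\lambda\in F_n$ are $2|F_n|$ linearly independent vectors, supported on $C_n(b)\cup C_n(b')$. By the first point of Proposition \ref{PropCount}, the set $E_n=C_n(b)\cap C_n(b')$ is negligible.

Choose $\gamma$ with $[\,|D|^2\langle b,b'\rangle]_\gamma\neq0$. By \eqref{EqDeep}, we have $(m_\lambda b,m_{\lambda+\gamma}b')\neq0$ for $\lambda\in F_n$ and $n$ large. By \eqref{EqShift}, for all but negligibly many $\lambda\in F_n$ these two vectors are supported on $C_n(b)$ and $C_n(b')$ respectively. For each such $\lambda$, the vector $m_\lambda b$ thus has a non-zero coordinate in $E_n$. Hence
\[\sum_{c\in E_n}\|q^n_{b,c}\|_T^2\geq|F_n|-o(|F_n|),\]
which contradicts the third point of Proposition \ref{PropCount}.
\end{proof}

\begin{Theorem}\label{TheoMain} Let $G$ be a compact connected Lie group.
\begin{enumerate}
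\item Each non-zero connected cofinite signed $R(G)$-module becomes isomorphic to some $R_\xi$ after changing the signs of some basis elements.
\item Each non-zero connected cofinite fusion module over $R(G)$ is isomorphic to some $R_\xi$.
\item The modules $R_\xi$ and $R_{\xi'}$ are isomorphic if and only if $\xi$ and $\xi'$ have the same image in $\Pi$.
\end{enumerate}
\end{Theorem}

\begin{proof} Let $\Z_J$ be as in the first point, fix $b_0\in J$, and put $f=\langle b_0,b_0\rangle$. By Lemma \ref{LemRank}, there is an injective $R$-linear map $\theta:\Z_J\to K$ with $\theta(b_0)=1$. In particular, $J$ is countable.

\textbf{Claim}: There exists a dominant $\mu_0\in X_{\sic}$ such that, for each $b\in J$, the element $\theta(b)\chi_{\mu_0}$ is up to sign an irreducible character of $\wt G$.

Let first $S\subseteq J$ be a finite set containing $b_0$. For $b\in S$, write $rb=r'b_0$ with $r,r'\in R$ non-zero. By Lemma \ref{LemLocal}, we have $rp^n_{b,c}=r'p^n_{b_0,c}$ for $c$ outside a negligible set, that is,
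\begin{equation}\label{EqTheta}p^n_{b,c}=\theta(b)\,p^n_{b_0,c}.\end{equation}
We have $|C_n(b_0)|\geq|F_n|$, and by \eqref{EqSums} at most $|F_n|/2$ elements $c$ satisfy $\|p^n_{b_0,c}\|_T^2>2[f]_0$. So for large $n$ we can find $c\in C_n(b_0)$ with $\|p^n_{b_0,c}\|_T^2\leq2[f]_0$ such that, for all $b\in S$, identity \eqref{EqTheta} holds and $c$ avoids the negligible set $C_n(b)\setminus J_n(b)$.

By \eqref{EqTheta}, this $c$ lies in $C_n(b)$, and hence in $J_n(b)$, for each $b\in S$. Write $p^n_{b,c}=\pm e^{\eta_b}\chi_{\mu_b}$ and $\mu_0=\mu_{b_0}$. Then
\[\theta(b)\chi_{\mu_0}=\pm e^{\eta_b-\eta_{b_0}}\chi_{\mu_b}.\]
The left hand side is $W$-invariant, so $\eta_b-\eta_{b_0}\in Z$. The right hand side is therefore an irreducible character up to sign, and $\mu_0$ has the required property for all $b\in S$.

The degree of $\chi_{\mu_0}$ is at most $\|\chi_{\mu_0}\|_T^2\leq2[f]_0$. As $G_{\sic}$ has only finitely many irreducible representations of bounded degree, $\mu_0$ lies in a finite set which does not depend on $S$. Letting $S$ increase to $J$ along a sequence, some value of $\mu_0$ occurs infinitely often. This proves the claim.

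Put $\phi=\chi_{\mu_0}\theta:\Z_J\to\wt R$ and $\xi=\mu_0+X$. As $\phi$ is injective, it sends distinct basis elements to distinct irreducible characters, up to sign. The domain $\wt R$ is graded by $\wt X/X$ with $R$ in degree zero, so $\phi(\Z_J)\subseteq\wt R\cap K\chi_{\mu_0}\subseteq R_\xi$. Conversely, let $\mu\in\xi$ be dominant. Then $\chi_\mu$ occurs in $(\chi_\mu\ov{\chi}_{\mu_0})\chi_{\mu_0}\in\phi(\Z_J)$. Since the image of $\phi$ is spanned by irreducible characters, it contains $\chi_\mu$. This proves the first point.

For the second point, write $\phi(b)=\varepsilon_b\chi_{\mu(b)}$ with $\varepsilon_b=\pm1$. Given $b,b'\in J$, choose an irreducible character $\chi$ of $G$ with $\chi_{\mu(b')}\leq\chi\chi_{\mu(b)}$. Then $(\chi b,b')$ is non-zero with sign $\varepsilon_b\varepsilon_{b'}$. In a fusion module, all $\varepsilon_b$ are thus equal to $\varepsilon_{b_0}=1$.

Finally, an isomorphism $R_\xi\to R_{\xi'}$ is multiplication by an element $u$ of the fraction field of $\wt R$, since these modules have rank one. It preserves the $R$-valued forms, so $u\ov{u}=1$. By Lemma \ref{LemUnit}, $u=\pm e^z$ with $z\in Z$, and so $\xi'=\xi+z$.
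\end{proof}

\begin{Cor}\label{CorRing} The fusion ring $R(G)$ is torsion-free if and only if $\pi_1(G)$ is torsion-free.
\end{Cor}

Proposition \ref{PropCount} needs no module structure on $\Z_J$. This leads to the criterion announced in the introduction. Note that a realization of $f$ is an expression of the quadratic form $r\mapsto\int_G|r|^2f$ on $R$ as a locally finite sum of squares of integral linear forms.

\begin{Theorem}\label{TheoSerre} Let $G$ be simply connected, and let $f\in R$ with $\tau(f)=1$. Then $f=\chi\ov{\chi}$ for an irreducible character $\chi$ if and only if $f$ admits a realization.
\end{Theorem}

\begin{proof} If $f=\chi\ov{\chi}$, then $r\mapsto r\chi$ is a realization in $R$. Conversely, let $\iota$ be a realization. For $\gamma\in X$, identity \eqref{EqDeep} gives
\[\frac{1}{|F_n|}\sum_c[\,|q^n_c|^2]_\gamma\longrightarrow[\,|D|^2f\,]_\gamma.\]
By Proposition \ref{PropCount} we may restrict the sum to $J_n$, where $|q^n_c|^2=|D\chi_\mu|^2$ for some $\mu=\mu(c)$. Let $t^n_\mu$ be the proportion of $c\in J_n$ with $\mu(c)=\mu$. By \eqref{EqSums}, the sums $\sum_\mu t^n_\mu\deg(\chi_\mu)$ are bounded. So a subsequence of $(t^n)$ converges in $\ell^1$ to a probability vector $t$, and
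\[f=\sum_\mu t_\mu|\chi_\mu|^2\quad\textrm{in }L^1(G).\]
The multiplicity of $\chi_{\mu+\mu^*}$ in $f$ is at least $t_\mu$, so $t$ has finite support. If $\kappa$ is maximal among the $\mu+\mu^*$ with $t_\mu>0$, then the multiplicity of $\chi_\kappa$ in $f$ is the total mass of the $\mu$ with $\mu+\mu^*=\kappa$. This is a positive integer, so $\mu+\mu^*$ is constant on the support of $t$.

View $\nu=\mu+\rho=\sum_j\nu_j\omega_j$ as a random weight with law given by $t$. The element $D_\nu=e^{-\nu}a_\nu$ is a polynomial in the $y_j=e^{-\alpha_j}$, and in each of its monomials the exponent of $y_j$ is $0$ or at least $\nu_j$. Since $a_\nu\ov{a}_\nu=\sgn(w_0)e^{\nu+\nu^*}D_\nu D_{\nu^*}$, the expectation of $D_\nu D_{\nu^*}$ has integer coefficients. Setting some of the $y_j$ equal to zero replaces $W$ by the parabolic subgroup of the remaining nodes.

Keep first a single node $j$. The expectation of $(1-y_j^{\nu_j})(1-y_j^{\nu^*_j})$ is integral. Its lowest non-constant term shows that the unordered pair $\{\nu_j,\nu^*_j\}$ is constant. Call $j$ \emph{marked} if $\nu_j\neq\nu_j^*$. Marked nodes only occur in simply laced components of the Dynkin diagram.

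Keep next a path with $k\geq1$ edges, whose ends $i,j$ are marked and whose other nodes are not. It is a diagram of type $A_{k+1}$. Put $g=\min(\nu_i,\nu_i^*)$ and $h=\min(\nu_j,\nu_j^*)$. Let $\sigma$ be the weight for this diagram with coordinates $g$ and $h$ at the ends and with the coordinates of $\nu$ in between. Write $D^{u,v}$ for the part of $D_\sigma$ of degree $u$ in $y_i$ and $v$ in $y_j$. The part of $D_\nu D_{\nu^*}$ of degree $(g,h)$ is
\[P_+=D^{g,h}D^{0,0}\qquad\textrm{or}\qquad P_-=D^{g,0}D^{0,h},\]
according as $(\nu_i-\nu_i^*)(\nu_j-\nu_j^*)$ is positive or negative.

We check that $P_+-P_-$ has a coefficient $\pm1$. If $k=1$, then $P_+=0$ and $P_-=y_i^gy_j^h$. If $k\geq2$, write $\sigma$ as $(l_0>l_1>\cdots>l_{k+1})$ in the usual coordinates. Let $[u,v]$ be the alternant in $k$ variables with exponents $l_u,l_2,\ldots,l_{k-1},l_v$. Up to a monomial factor, $P_+-P_-$ equals
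\[[0,k+1][1,k]-[0,k][1,k+1]=-[0,1][k,k+1],\]
by the three-term Pl\"ucker relation. The right hand side has leading coefficient $\pm1$.

So the probability of the positive case is an integer, and the sign of $(\nu_i-\nu_i^*)(\nu_j-\nu_j^*)$ is constant. Any two marked nodes in a component are joined by a succession of such paths. Hence, on each simple factor, $\nu$ is constant up to replacing it by $\nu^*$. Thus $|\chi_\mu|^2$ is constant on the support of $t$, and it equals $f$.
\end{proof}

\section{Strong torsion-freeness for discrete quantum groups}

The irreducible corepresentations of a discrete quantum group $\Gam$ span a fusion ring $\Fus(\Gam)$. Recall that $\Gam$ is \emph{torsion-free} if each coaction on a finite-dimensional C$^*$-algebra is a direct sum of adjoint coactions, and \emph{strongly torsion-free} if $\Fus(\Gam)$ is torsion-free. We use two facts from \cite{ADC19}. Strong torsion-freeness implies torsion-freeness (Theorem 2.8 there), and a torsion-free $\Gam$ has no non-trivial finite quantum subgroup (Lemma 2.11 there). Corollary \ref{CorRing} now gives the following.

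\begin{Theorem}\label{TheoLie} Let $G$ be a compact connected Lie group with torsion-free fundamental group. Any discrete quantum group $\Gam$ with $\Fus(\Gam)\cong R(G)$ as a based ring is strongly torsion-free, and hence torsion-free.
\end{Theorem}

No condition is placed on the classical or quantum dimensions of the corepresentations. By \cite[Corollaries 2.9 and 2.12]{ADC19}, strong torsion-freeness then also holds for free and Cartesian products of such quantum groups with each other, with torsion-free discrete groups, and with duals of free unitary quantum groups.

For ordinary discrete groups, the two notions agree \cite[Proposition 1.19]{ADC19}. We can now prove the dual statement, with no finiteness assumption on the group.

\begin{Theorem}\label{TheoComp} For a compact group $G$, the following are equivalent.
\begin{enumerate}
\item The dual of $G$ is strongly torsion-free.
\item The dual of $G$ is torsion-free.
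\item The group $G$ is connected, and each continuous homomorphism $G\to PU(n)$ lifts to $U(n)$.
\end{enumerate}
\end{Theorem}

\begin{proof} The first condition implies the second. Assume the second. Then $G$ has no non-trivial finite quotient, so it is connected. An action of $G$ on a matrix algebra is adjoint, which gives the lifting property.

Assume the third condition. The ring $R(G)$ is the directed union of the $R(H)$, with $H$ running over the Lie quotients of $G$. Let $b$ be a basis element of a connected cofinite fusion module $M$ over $R(G)$, and choose $H$ with $\langle b,b\rangle\in R(H)$. By Theorem \ref{TheoMain}, the connected $R(H)$-submodule through $b$ is isomorphic to some $R(H)_\xi$. We may assume that $b$ corresponds to $\chi_\mu$ with $\mu\in X_{\sic}$, so that $\langle b,b\rangle=|\chi_\mu|^2$.

The projective representation of $H$ with highest weight $\mu$ lifts to a representation $V$ of $G$. Let $H'$ be the image of $G$ in $H\times U(V)$. The kernel of $H'\to H$ is central, so $H$ and $H'$ have the same lattices $X_{\ad}$ and $X_{\sic}$. Write $X'$ and $Z'$ for the lattices $X$ and $Z$ of $H'$. The character of $V$ is $e^z\chi_\mu$ for some $z\in Z'$, so $\mu\in X'+Z'$.

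The connected $R(H')$-submodule $N$ through $b$ is isomorphic to some $R(H')_{\xi'}$, with $b$ corresponding to a character $\chi'$. We obtain an embedding $R(H)_\xi\to R(H')_{\xi'}$ which sends $\chi_\mu$ to $\chi'$. Restrict it to the span of the irreducible characters with highest weight in $\mu+X_{\ad}$. This span has rank one over the representation ring of the adjoint group, so the restriction is multiplication by $u=\chi'/\chi_\mu$. Moreover $u\ov{u}=1$, since $|\chi'|^2=\langle b,b\rangle$. By Lemma \ref{LemUnit}, $\chi'=e^{z'}\chi_\mu$ with $z'\in Z'$. Hence $\xi'\subseteq X'+Z'$, and $N$ is the standard $R(H')$-module.

So $N$ has a basis element $v$ such that the part of $\langle v,v\rangle$ in $R(H')$ is $1$. We have $v\leq\alpha b$ for an irreducible character $\alpha$ of $H'$. Then $\langle v,v\rangle\leq\alpha\langle b,b\rangle\ov{\alpha}\in R(H')$, so $\langle v,v\rangle=1$. By Remark \ref{RemStand}, $M$ is standard.
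\end{proof}

\section{Tensor C$^*$-categories and graded extensions}

Let $\Cat$ be a rigid tensor C$^*$-category with irreducible unit. It is \emph{torsion-free} if each ergodic $Q$-system in it is of the form $Y\otimes\ov{Y}$, and \emph{strongly torsion-free} if $\Fus(\Cat)$ is torsion-free. The second property implies the first \cite[Theorem 3.12]{ADC19}.

We will use the following correspondence from \cite[Theorem 1]{Ost03} and the proof of \cite[Lemma 3.11]{ADC19}. The internal endomorphism algebra of an irreducible object $b$ in a connected cofinite module C$^*$-category is an ergodic $Q$-system, with class $\langle b,b\rangle$. The module category is equivalent to the category of modules over this $Q$-system, and every ergodic $Q$-system arises in this way. Theorem \ref{TheoMain} thus has the following consequence.

\begin{Theorem} Assume that $\Fus(\Cat)\cong R(G)$ for a compact connected Lie group $G$. Then the class of any ergodic $Q$-system in $\Cat$ is $\chi\ov{\chi}$ for an irreducible character $\chi$ of $\wt G$. If $\pi_1(G)$ is torsion-free, then $\Cat$ is strongly torsion-free.
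\end{Theorem}

If $\pi_1(G)$ has torsion, then $R(G)$ can still be a subring of a torsion-free fusion ring, as $R(SO(3))\subseteq R(SU(2))$ shows. We now treat all graded extensions of this kind.

A \emph{grading} of a fusion ring $A=\Z_I$ by a discrete group $\Gamma$ is a partition of $I$ into sets $I_g$, $g\in\Gamma$, whose spans satisfy $A_gA_h\subseteq A_{gh}$ and $\ov{A_g}=A_{g^{-1}}$. Each non-zero $A_g$ is then a connected cofinite fusion module over $A_e$, with $\langle y,y'\rangle=y\ov{y'}$. A grading of $\Cat$ is a grading of $\Fus(\Cat)$.

\begin{Prop}\label{PropGrad} Let $A$ be a fusion ring graded by $\Gamma$, with $A_e=R(G)$ for a compact connected Lie group $G$. Assume that
\begin{enumerate}
\item each $R_\xi$ is isomorphic to some $A_g$ as a fusion module over $A_e$,
\item the group of invertible basis elements of $A$ is torsion-free.
\end{enumerate}
Then $A$ is torsion-free.
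\end{Prop}

\begin{proof} Let $M=\Z_J$ be a non-zero connected cofinite fusion module over $A$. Over $R=A_e$, it is a direct sum of connected cofinite fusion modules, which we call its components. Fix a component $N$. By Theorem \ref{TheoMain} and the first assumption, there is an isomorphism $\phi:A_g\to N$ for some $g$.

The set $A_{g^{-1}}N$ lies in a single component $N'$. Indeed, let $c\leq\ov{x}b$ and $c'\leq\ov{y}b'$, with $x,y\in I_g$, with $b,b'$ basis elements of $N$, and with $c,c'\in J$. Then $b\leq xc$, and $b'\leq rb$ for some $r\in I_e$. So $c'\leq\ov{y}rxc$, and $\ov{y}rx\in R$.

Let $\mathfrak{a}\subseteq R$ be the ideal spanned by the $\ov{x}x'$ with $x,x'\in A_g$. For $x,x',y,y'\in A_g$ we have $y\ov{x}\in R$, and so
\[(\ov{x}\phi(x'),\ov{y}\phi(y'))=(\phi(y\ov{x}x'),\phi(y'))=(\ov{x}x',\ov{y}y').\]
Hence $\ov{x}x'\mapsto\ov{x}\phi(x')$ defines an isometric $R$-linear map $\mathfrak{a}\to N'$. Identify $N'$ with some $R_{\xi'}$. The map is then multiplication by an element $u$ of the fraction field of $\wt R$, with $u\ov{u}=1$.

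Now $\mathfrak{a}$ is spanned by the values of the $R$-valued form of $A_{g^{-1}}$, and $A_{g^{-1}}\cong R_\zeta$ for some $\zeta$. So $\mathfrak{a}$ contains $\chi_\mu\ov{\chi}_{\mu'}$ for all dominant $\mu,\mu'\in\zeta$. By Lemma \ref{LemUnit}, $u=\pm e^z$ with $z\in Z$. Thus $z\in\xi'$, and $N'$ is the standard $R$-module. We obtain $v\in J$ with $(rv,v)=\tau(r)$ for all $r\in R$.

For $y,y'\in A_h$, this gives $(yv,y'v)=\tau(\ov{y'}y)=(y,y')$. In particular, $yv\in J$ for each $y\in I$. So $\langle v,v\rangle$ is the sum of the elements of the finite set
\[\Lambda=\{y\in I\mid yv=v\},\]
which is stable under the involution. For $y\in\Lambda$ we have $\ov{y}yv=v$. Hence $\ov{y}y\in R$ has norm one, and $\ov{y}y=1$. So $\Lambda$ is a finite group of invertible basis elements. It is trivial by the second assumption, and $M$ is standard by Remark \ref{RemStand}.
\end{proof}

For $q>0$, let $\wt G_q$ be the product of the $q$-deformation of $G_{\sic}$ \cite[Section 2.4]{NT13} with the torus factor of $\wt G$. Let $G_q$ be its quotient whose representations are those with all weights in $X$. The value $q=1$ gives $G$ itself.

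\begin{Theorem}\label{TheoGrad} Let $\Cat$ be graded by a discrete group, with trivial component equivalent to $\Rep(G_q)$ for a compact connected Lie group $G$ and some $q>0$. Then $\Cat$ is strongly torsion-free if and only if it is torsion-free and has no non-trivial invertible object of finite order.
\end{Theorem}

\begin{proof} The conditions are necessary by \cite[Theorem 3.12 and Proposition 1.20]{ADC19}. For the converse, we verify the first assumption of Proposition \ref{PropGrad}.

The representations of $\wt G_q$ with weights in $\xi$ form a connected cofinite module C$^*$-category $\mathscr{D}_\xi$ over $\Cat_e$, with fusion module $R_\xi$. An irreducible $V\in\mathscr{D}_\xi$ has internal endomorphism algebra $V\otimes\ov{V}$, an ergodic $Q$-system in $\Cat_e$. As $\Cat$ is torsion-free, this $Q$-system is isomorphic to $Y\otimes\ov{Y}$ for an irreducible $Y\in\Cat$, of degree $g$ say. It is then also the internal endomorphism algebra of $Y$ in the $\Cat_e$-module category $\Cat_g$. Hence $\Cat_g$ and $\mathscr{D}_\xi$ are equivalent, and $\Fus(\Cat)_g\cong R_\xi$.
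\end{proof}

The condition on invertible objects cannot be dropped, because of the semion category \cite[Example 3.14]{ADC19}. For quantum groups it is automatic.

\begin{Cor}\label{CorExt} Let $\Gam$ be a discrete quantum group whose category of corepresentations is graded by a discrete group, with trivial component equivalent to $\Rep(G_q)$. Then $\Gam$ is torsion-free if and only if it is strongly torsion-free. For the dual of $G_q$, both properties hold exactly when $\pi_1(G)$ is torsion-free.
\end{Cor}

\begin{proof} The quantum group $\Gam$ is torsion-free if and only if its category of corepresentations is \cite[Proposition 3.4]{ADC19}. A non-trivial invertible corepresentation of finite order generates a non-trivial finite subgroup, which torsion-freeness excludes. Now apply Theorem \ref{TheoGrad} and Corollary \ref{CorRing}.
\end{proof}

\begin{Rem} Corollary \ref{CorExt} covers the crossed products $C(G_q)\rtimes\Gamma$ for a discrete group $\Gamma$ acting by quantum group automorphisms, the graded twists of $G_q$ from \cite{BNY16}, and all quantum groups monoidally equivalent to these. If a torsion-free discrete quantum group which is not strongly torsion-free exists, it must lie outside the classes in Theorems \ref{TheoLie} and \ref{TheoComp} and Corollary \ref{CorExt}.
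\end{Rem}

\end{document}
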